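# Equilibrium sizes and spin compensation in deformed jellium clusters: ellipsoids are not enough

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the equilibrium Wigner–Seitz radius $\bar r_s(N,\zeta)$ of a jellium cluster with $N$ electrons and spin polarization $\zeta$. The results are proved in a controlled limit, that of a dense cluster with a hard wall and a weakly deformable background. For a sphere in the local spin-density approximation, $\bar r_s$ decreases up to the Hund polarization and increases beyond it, for every $N$. Payami found this behavior numerically for $N\le42$. He conjectured that ellipsoidal shapes make $\bar r_s$ increasing and restore maximum spin compensation for all clusters. In our limit the conjecture is true for all odd $N$ but false for asymptotically half of the even $N$, including $N=22$, 32 and 42. These clusters are triplets, and are smaller than their singlets. No fixed set of surface multipoles containing the quadrupole repairs the rule for all $N$, whereas the even multipoles up to order $2l$ repair it in a shell of angular momentum $l$. The results on deformed clusters also hold for the many-electron Schrödinger equation.

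## I. Introduction

A metal cluster with an open electronic shell can lower its energy by aligning spins or by deforming. The first mechanism leads to Hund's first rule. The second, the Jahn–Teller effect, favors maximum spin compensation (MSC), that is, total spin 0 or 1/2.

Payami [1] computed $\bar r_s(N,\zeta)$ for spherical jellium with $N\le42$ in the local spin-density approximation (LSDA). Both the energy and $\bar r_s$ were smallest at the Hund polarization $\zeta_0$. He argued that a nonspherical perturbation splits a shell into simple levels. He therefore expected that optimized ellipsoids would give an increasing $\bar r_s$, and MSC, for every cluster. His later work [2] kept the sphere and obtained MSC from a polarization-dependent pseudopotential.

Deformed clusters have mostly been studied numerically, with spheroidal [3], triaxial [4] and unconstrained [5] backgrounds. The unconstrained calculations found a gap at the Fermi level for $N\le22$. Spin-polarized isomers and ground states have been found in small clusters, together with a correlation between binding and radius [6]. In nuclear physics it is well known that a single shell with a quadrupole force prefers axial shapes, oblate in its first half and prolate in its second [7]. We know of no proof that these shapes beat all triaxial ones. Such a proof is needed here, and the statement is in fact false in the middle of the $f$ shell.

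In the present paper we decide the conjecture in the regime in which it was argued, where the deformation splits the open shell to first order. We let the deformation energy dominate the exchange energy, which is the situation most favorable to MSC. The price of treating all $N$ is that our cluster has a hard wall and a high density. We do not solve the model of Ref. [1] at $r_s\approx4$.

Section II defines the model and reduces it to the open shell. Section III states and proves the results, and Sec. IV concludes. We use Rydberg atomic units.

## II. Calculational Schemes

A uniform background of charge $Z$ fills the region $R\,\Omega_\xi$, and the wave functions vanish on its boundary. The charge $Z>0$ is arbitrary, so ionized clusters are included. The shape $\Omega_\xi$ has volume $4\pi/3$ and boundary $r=1+\xi(\mathbf n)+O(|\xi|^2)$. Here $\xi=\sum_{\lambda\in\Lambda}\xi_\lambda$ is a sum of spherical harmonics, and $\Lambda$ is a finite set of degrees $\lambda\ge2$.

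The empty set gives the sphere. For $\Lambda=\{2\}$ we allow all ellipsoids. Otherwise we take $r\propto e^{\xi(\mathbf n)}$, with $\xi$ in a small closed ball. The area in excess of $4\pi$ is

$$a(\xi)=\tfrac12B(\xi)+O(|\xi|^3),\qquad B(\xi)=\sum_\lambda(\lambda-1)(\lambda+2)\|\xi_\lambda\|^2 .$$

Write $R=g\rho$, so that $r_s=g\rho Z^{-1/3}$. The total energy is $\mathcal E/g^2$, with

$$\mathcal E=\frac{b(\rho)+\rho^2a(\xi)}{\kappa g}+\frac{T_\xi}{\rho^2}+\frac{g\,V_\xi}{\rho}.\tag{1}$$

The first term is an ionic volume and surface energy, as in the structure-averaged jellium model [8]. The function $b$ is smooth, diverges at $0$ and $\infty$, and has its only minimum at $b(1)=0$, with $b''\equiv b''(1)>0$. The parameter $\kappa$ measures the softness of the background. The quantities $T_\xi$ and $V_\xi$ are the kinetic and total Coulomb energies of the state scaled to $\Omega_\xi$.

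We treat two theories together.

- In the Schrödinger theory, a state is an antisymmetric wave function of total spin $S$.
- In the LSDA, a state is a pair of one-particle density matrices with traces $N/2\pm S$. Then $V_\xi$ is the electrostatic energy plus the local exchange energy, a negative multiple of $\int(n_\uparrow^{4/3}+n_\downarrow^{4/3})$. The Perdew–Wang correlation energy [9] is added to Eq. (1).

Minimization over $\rho$, $\xi$ and the state defines $\bar{\mathcal E}_S$ and $\bar\rho_S$, and hence $\bar r_s(N,\zeta)$ at $\zeta=2S/N$.

Spherical Bessel functions of different orders have no common positive zero [10]. Each level of the unit ball is therefore a single shell. Let the open shell have energy $\varepsilon$ and $d=2l+1$ orbitals, and let it hold $N_v$ electrons. Its Hund spin is $S_0=\frac12\min(N_v,2d-N_v)$, with $S_0=0$ for a closed shell.

The least kinetic energy $t_S$ at spin $S$ is the sum of the lowest $N/2+S$ levels and the lowest $N/2-S$ levels. It is constant for $S\le S_0$ and strictly increasing for $S\ge S_0$.

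A *valence state* has filled inner shells and $N_v$ electrons in the open shell. Let $w(\mathbf n)$ be the angular density of these electrons, and let $V$ be the Coulomb energy of the state in the unit ball. Define

$$J=\max_\xi\Big[2\varepsilon\!\int\!\xi w-\tfrac12B(\xi)\Big]=2\varepsilon^2\sum_{\lambda\in\Lambda}\frac{\|w_\lambda\|^2}{(\lambda-1)(\lambda+2)}.\tag{2}$$

**Lemma 1.** Let $g\to0$ at fixed $N$ and $\kappa$. Then

$$\bar{\mathcal E}_S=t_S+O(g),\qquad \bar\rho_S=1+2\kappa g\,t_S/b''+O(g^2).\tag{3}$$

For $S\le S_0$, every sequence of minimizers has a subsequence converging to a valence state that minimizes $V-\kappa J$ at spin $S$. Along this subsequence,

$$\bar{\mathcal E}_S=\mathcal E^*+g\,(V-\kappa J)+o(g),\qquad \bar\rho_S=\rho^*+\frac{\kappa g^2}{b''}(V-6\kappa J)+o(g^2),\tag{4}$$

where $\mathcal E^*$ and $\rho^*$ do not depend on $S$.

*Proof.* The choice $\rho=1$, $\xi=0$ gives $\bar{\mathcal E}_S\le t_S+O(g)$. For every shape, Sobolev's inequality gives $V_\xi\ge-C(1+T_\xi^{1/2})$. The correlation energy per electron is bounded by $C/r_s$, so it obeys the same bound as exchange. Hence minimizers exist, their kinetic energy is bounded, and $\rho\to1$, $\xi\to0$.

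The correlation energy per electron is also bounded by $C(1+|\ln r_s|)$, and its derivative with respect to $\ln r_s$ is bounded. It therefore contributes only $O(g^2|\ln g|)$ to $\mathcal E$ and $O(g^2)$ to $\partial_\rho\mathcal E$.

Map $\Omega_\xi$ smoothly onto the ball, and call the kinetic energy there $T$. Then $T_\xi=T+T'(\xi)+O(|\xi|^2)T$, where $T'$ is linear in $\xi$ and $|T'|\le C|\xi|T$. Thus

$$\mathcal E\ge\frac{|\rho-1|^2+|\xi|^2}{Cg}+T\,\big[1-C(|\rho-1|+|\xi|+g)\big].$$

Since $T\ge t_S$, the quantities $\rho-1$, $\xi$ and $T-t_S$ are all $O(g)$. The spectrum is discrete, so a subsequence of states converges in the kinetic-energy norm to a state with $T=t_S$. Stationarity in $\rho$ reads

$$b'(\rho)=-2\rho a+2\kappa g\,T_\xi\rho^{-3}+\kappa g^2V_\xi\rho^{-2}+O(g^3).\tag{5}$$

Equation (3) follows.

For $S\le S_0$ the limit is a valence state, on which Hadamard's formula [11] gives $T'(\xi)=-2\varepsilon\int\xi w$. With $\rho=1+\kappa g\rho'$ and $\xi=\kappa g\xi'$,

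$$\mathcal E=T+g\Big\{V+\kappa\Big[\tfrac12b''\rho'^2-2t_S\rho'+\tfrac12B(\xi')-2\varepsilon\!\int\!\xi'w\Big]\Big\}+o(g).$$

Valence trial states attain the minimum of the braces with $T=t_S$. Hence $T-t_S=o(g)$ for minimizers, and their limit minimizes the braces. This gives the energy in Eq. (4).

At the minimum, $\frac12B(\xi')=J$ and $2\varepsilon\int\xi'w=2J$. So $a=\kappa^2g^2J+o(g^2)$ and $T_\xi=t_S-2\kappa gJ+o(g)$. Equation (5) becomes

$$b'(\rho)-2\kappa g\,t_S\rho^{-3}=\kappa g^2(V-6\kappa J)+o(g^2),$$

which gives the radius. ∎

## III. Results and Discussions

We call the step $S\to S+1$ *up* if the energy and $\bar r_s$ both strictly increase, and *down* if both strictly decrease. These statements refer to every choice of minimizers. For a sphere, $\kappa$ is arbitrary and $g$ is sufficiently small. For deformable clusters, we first take $\kappa\ge\kappa_0(N,Z,\Lambda)$ and then take $g$ sufficiently small.

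**Theorem.**

**(a) Spheres.** In the LSDA with spherically symmetric states, all steps with $S<S_0$ are down. In every geometry and in both theories, all steps with $S\ge S_0$ are up.

The remaining statements hold in both theories.

**(b) Ellipsoids.** All steps with $S\ge\frac12$ are up. There is an absolute constant $l_0$ such that, for even $N$, the step $0\to1$ is

- down if $S_0=1$ and $l\ge3$, or if $S_0$ is odd and $l\ge l_0$;
- up if $S_0$ is even and $l\ge l_0$, if $S_0=0$ or $2$, or if $(l,S_0)=(1,1)$ or $(3,3)$.

**(c) Any fixed set of multipoles.** If $2\in\Lambda$, the step $0\to1$ is down whenever $S_0=1$ and $l\ge l_1(\Lambda)$.

**(d) Enough multipoles.** If $\Lambda\supset\{2,4,\dots,2l\}$, all steps are up.

The shells fill in the order $1s,1p,1d,2s,1f,2p,1g$. For ellipsoids with $N\le42$, the ground state is therefore a triplet at $N=22$, 32 and 42. MSC holds at all other sizes in this range, except possibly $N=10$ and 16, which the theorem leaves open.

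In a shell with $l\ge l_0$, the spin $S_0$ is odd for $l$ or $l+1$ of the $2l+1$ even fillings. Shells with $l<l_0$ contain a vanishing fraction of the electrons as $N$ grows. Hence asymptotically one half of all even $N$ violate MSC.

### First step: the sphere

Equation (3) settles all steps with $S\ge S_0$. In a sphere $J=0$, so Eq. (4) orders both the energy and the radius by $V$. This explains the parallel between the two quantities noticed in Ref. [1].

In the spherical LSDA, the spin densities of a valence state are $n_c+(N_v/2\pm S)n_o$. Here $n_c$ is the core density per spin and $n_o$ is the averaged orbital density. The electrostatic energy is independent of $S$. The exchange energy strictly decreases with $S$, because $n^{4/3}$ is strictly convex. This proves (a).

### Second step: a criterion for deformed clusters

Let $J_S$ be the maximum of $J$ at spin $S\le S_0$, and let $v_S$ be the least $V$ among the maximizers. A minimizer of $V-\kappa J$ satisfies

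$$0\le\kappa(J_S-J)\le v_S-V.$$

As $\kappa\to\infty$, its limit points maximize $J$, so $\liminf V\ge v_S$. Both sides therefore tend to zero. The two expressions in Eq. (4) become $-\kappa J_S+v_S+o(1)$ and $-6\kappa J_S+v_S+o(1)$. Consequently:

> A step is up if $J_S>J_{S+1}$. It is down if $J_S=J_{S+1}$ and $v_{S+1}<v_S$.

Let $\mu_1\ge\dots\ge\mu_d$ be the eigenvalues of the matrix $2\varepsilon\int Y_{lm}^*\,\xi\,Y_{lm'}$, and let $F_M(\xi)=\mu_1+\dots+\mu_M$. With $M_\pm=N_v/2\pm S$,

$$J_S=\max_\xi\big[F_{M_+}(\xi)+F_{M_-}(\xi)-\tfrac12B(\xi)\big].\tag{6}$$

The maximum is attained by a determinant that fills the top levels, and this determinant has total spin $S$. Inserting a shape that is optimal for $S+1$ gives

$$J_S\ge J_{S+1}+\mu_{M_-}-\mu_{M_++1}.\tag{7}$$

So $J_S=J_{S+1}$ requires a shape, optimal for both spins, at which $\mu_{M_-}=\dots=\mu_{M_++1}$.

*Proof of (d).* Suppose that such a shape exists. Choose real orthonormal eigenfunctions $u,u'$ for the levels $M_+$ and $M_++1$. The determinant that fills the top levels is a maximizer, and so is the one with $u$ replaced by $u'$.

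By Eq. (2), both satisfy $(\lambda-1)(\lambda+2)\xi_\lambda=2\varepsilon w_\lambda$ for $\lambda\in\Lambda$. A shell density contains only even degrees up to $2l$, so the two densities coincide. Hence $u^2=u'^2$ on the sphere. Analyticity gives $u=\pm u'$, a contradiction. ∎

**Lemma 2.** Let $N$ be even. Suppose that every shape optimal for $S=0$ is axially symmetric, and that its Fermi level is a half-filled doublet $\pm m$ with $m\ne0$. Then the step $0\to1$ is down.

*Proof.* The triplet formed in the doublet attains $J_0$. With Eq. (7), this gives $J_1=J_0$. The singlet maximizers also have two electrons in the doublet.

In the Schrödinger theory, the filled levels add the same constant to the energy of all these states. The three singlets have energies $U$, $U$ and $U+K$, and the triplet has $U-K$. Here $K$ is the Coulomb self-energy of $\psi_m\psi_{-m}^*$, which is positive.

In the LSDA, each spin density of a singlet maximizer has the form $n_f+(1+z)|\psi_m|^2$. Here $n_f$ is axially symmetric, and $z=z_0\cos(2m\varphi+\varphi_0)$ with $|z_0|\le1$. The triplet has spin densities $n_f+2|\psi_m|^2$ and $n_f$.

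The total density of the triplet is the azimuthal average of that of the singlet, so its electrostatic energy is no higher. Moreover,

$$\big(n_f+(1+z)|\psi_m|^2\big)^{4/3}\le\frac{1+z}2\big(n_f+2|\psi_m|^2\big)^{4/3}+\frac{1-z}2\,n_f^{4/3},$$

with strict inequality almost everywhere. Averaging over $\varphi$ shows that the triplet has the lower exchange energy. Thus $v_1<v_0$ in both theories. ∎

### Third step: the best ellipsoid

For $\Lambda=\{2\}$, the Wigner–Eckart theorem turns the matrix in Eq. (6) into an asymmetric top. Up to a rotation and a positive factor, it is

$$h(\gamma)=\sum_iq_iL_i^2=h_0\cos\gamma+W\sin\gamma,\qquad 0\le\gamma\le\pi/3,$$

$$h_0=3L_z^2-\mathcal L,\qquad W=\sqrt3\,(L_x^2-L_y^2),\qquad\mathcal L=l(l+1).$$

Here $q_3=2\cos\gamma$ and $q_{1,2}=-\cos\gamma\pm\sqrt3\sin\gamma$. The nonzero elements of $W$ are

$$\tau_j=\langle j+1|W|j-1\rangle=\tfrac{\sqrt3}2\sqrt{[\mathcal L-j(j-1)]\,[\mathcal L-j(j+1)]}.\tag{8}$$

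Let $f_M(\gamma)$ be the sum of the $M$ largest eigenvalues of $h(\gamma)$. Then $J_S$ is a fixed positive multiple of $[\max_\gamma(f_{M_+}+f_{M_-})]^2$.

For $\gamma\ne0$, the matrix $h$ splits into two irreducible tridiagonal blocks, each with simple spectrum. So no level is more than doubly degenerate, and the same is true at $\gamma=0$. Equality in Eq. (7) needs $2S+2$ equal levels. Hence all steps with $S\ge\frac12$ are up.

The reflection $h\to-h$ gives $f_{d-M}(\gamma)=f_M(\pi/3-\gamma)$. For the step $0\to1$ it therefore suffices to maximize $f_M$ with $M=S_0\le l$.

**Proposition.** Let $1\le M\le l$. The function $f_M$ attains its maximum only at $\gamma=0$ if (i) $M\le2$ and $l\ge3$, or (ii) $l\ge l_0$.

At $\gamma=0$ the levels fill in pairs $\pm l,\pm(l-1),\dots$. For even $M$ there is a gap at the Fermi level, and the step is up. For odd $M$, Lemma 2 applies.

Three small cases in (b) remain. They follow from the explicit spectra.

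- For $l=1$ the levels are $-q_i$. The function $f_1$ is largest at $\gamma=\pi/3$, where the top level is simple.
- For $l=2$ the levels are $\pm6$ and $3q_i$. The function $f_2=6+6\cos\gamma$ is largest at $\gamma=0$, where there is a gap.
- For $l=3$ the levels are $0$ and $-3q_i\pm\sqrt{180-36q_i^2}$. Thus $f_3(0)=f_3(\pi/3)=30$, while $f_3(\pi/6)=12\sqrt2+6\sqrt5>30$. The optimum is triaxial. There the third level is positive and the fourth is zero.

Part (b) therefore follows from the Proposition.

*Proof of (i).* Let $\gamma$ maximize $f_1$, and let $u$ be a top eigenvector. Put

$$X=\langle h_0\rangle,\qquad Y=\langle L_x^2-L_y^2\rangle,\qquad X_0=f_1(0)=l(2l-1),\qquad D=l^2-\langle L_z^2\rangle .$$

Stationarity in $\gamma$ gives $(X,\sqrt3\,Y)=f_1\,(\cos\gamma,\sin\gamma)$, with $f_1\ge X_0$. Since $X=X_0-3D\ge X_0/2$, we obtain

$$0\le D\le X_0/6,\qquad Y^2\ge D(2X_0-3D).\tag{9}$$

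We now bound $Y$ from above with the Cauchy–Schwarz inequality. For a bond $j\ne0$, the two factors in Eq. (8) are $\mathcal L-m^2+|m|$ at the end with larger $|m|$ and $\mathcal L-m^2-|m|$ at the other end. We share the bond $j=0$ equally between its two orientations. This gives $Y^2\le\langle\alpha_m\rangle\langle\beta_m\rangle$, where

$$\alpha_m=\mathcal L-m^2+|m|,\qquad \beta_0=2\mathcal L,\qquad\beta_{\pm1}=\tfrac32\mathcal L-2,$$

and $\beta_m=\mathcal L-m^2-|m|$ for $|m|\ge2$.

In all cases $\beta_m\le2(1+1/l)(l^2-m^2)$. Also $|m|\le(l^2+m^2)/2l$. Therefore

$$Y^2\le2\Big(1+\frac1l\Big)D\Big[2l+D\Big(1-\frac1{2l}\Big)\Big].$$

If $D>0$ and $l\ge3$, comparison with Eq. (9) gives

$$2X_0\le4(l+1)+\tfrac{47}9D\le4(l+1)+\tfrac{47}{54}X_0,$$

which is false for $l\ge3$. Hence $D=Y=0$ and $\gamma=0$. The case $M=2$ follows from $f_2\le2f_1$, which is an equality at $\gamma=0$. ∎

For (ii) we need a classical inequality. A related axial-symmetry theorem is known for the Maier–Saupe model of liquid crystals [12]. Let $\sigma$ be the normalized measure on the unit sphere. For a traceless quadratic form $q$, put $|q|^2=\operatorname{tr}q^2$ and

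$$\Phi(q)=\max_{\sigma(A)=\nu}\int_Aq\,d\sigma .$$

**Lemma 3.** Let $0<\nu\le\frac12$ and $|q|^2=6$. Up to rotations, $\Phi$ is maximal only at $q=3z^2-1$, and also at $q=1-3z^2$ if $\nu=\frac12$.

*Proof.* The two axial forms give $\nu(1-\nu)(2-\nu)$ and $\nu(1-\nu)(1+\nu)$. It remains to exclude a maximizer $q$ with three distinct eigenvalues. Its optimal set is $A=\{q>t\}$.

Suppose first that $t$ is the middle eigenvalue. Then $A$ is a pair of lunes, and the traceless part of $\int_A\mathbf n\otimes\mathbf n\,d\sigma$ has eigenvalues $0$ and $\pm\sin(\pi\nu)/3\pi$. Hence

$$\Phi(q)\le\frac{2\sin\pi\nu}{\sqrt3\,\pi}\le\frac{8\nu(1-\nu)}{\sqrt3\,\pi}<\frac32\,\nu(1-\nu),$$

and $q$ is not a maximizer.

Otherwise $\Phi$ is smooth near $q$. Its second derivative in a direction $p$ is

$$\chi(p)=\int(p-\bar p)^2\,\delta(q-t)\,d\sigma,$$

where $\bar p$ is the mean of $p$ in the same measure. Put $\omega=\Phi(q)/6$. By homogeneity, $q$ maximizes $\Phi-\frac\omega2|\cdot|^2$ over all traceless forms. So $\chi(p)\le\omega|p|^2$, with equality in the directions generated by rotations.

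Choose the $z$ axis to be the principal axis encircled by the curve $q=t$. Rotation about it generates the direction $xy$. Since $|x^2-y^2|=|2xy|$, we must have

$$\chi(x^2-y^2)\le\chi(2xy).\tag{10}$$

The curve is $x=\sqrt{U_1}\cos(\theta/2)$, $y=\sqrt{U_2}\sin(\theta/2)$, where $U_i=(q_3-t)/(q_3-q_i)\in(0,1)$ and $U_1\ne U_2$. The measure on it is proportional to $d\theta/|z|$, and $z^2=\alpha-\beta\cos\theta$ with $\alpha>|\beta|$. Up to a common factor,

$$\chi(x^2-y^2)=\tfrac14(U_1+U_2)^2\operatorname{Var}(\cos\theta),\qquad\chi(2xy)=U_1U_2\langle\sin^2\theta\rangle .$$

The identity

$$(\alpha-\beta\cos\theta)^{-1/2}=\frac1\pi\int_0^\infty\frac{s^{-1/2}\,ds}{\alpha+s-\beta\cos\theta}$$

expresses the measure as a mixture of Poisson kernels. Each kernel has $\langle\cos2\theta\rangle=\langle\cos\theta\rangle^2$, so the mixture has $\langle\cos2\theta\rangle\ge\langle\cos\theta\rangle^2$. This says that $\operatorname{Var}(\cos\theta)\ge\langle\sin^2\theta\rangle$. As $(U_1+U_2)^2>4U_1U_2$, Eq. (10) is contradicted. ∎

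Lemma 3 only places the quantum optimum near an axial shape. The next lemma makes it exactly axial.

**Lemma 4.** Let $l\to\infty$, $M\ge1$ and $M/d\to\nu\le\frac12$. If maximizers $\gamma$ of $f_M$ tend to zero, then $\gamma=0$ for large $l$.

*Proof.* Suppose that $s=\tan\gamma>0$ along a subsequence. Let $P$ project onto $M$ top eigenvectors of $h_0+sW$. Stationarity gives

$$\operatorname{Tr}PW=s\operatorname{Tr}Ph_0.\tag{11}$$

Take a smooth even function $\vartheta$ that vanishes on $|y|\le\frac14$ and equals 1 on $|y|\ge\frac13$. Define

$$G=\sum_{j\ne0}\frac{\vartheta(j/l)\,\tau_j}{12j}\big(|j+1\rangle\langle j-1|-|j-1\rangle\langle j+1|\big).$$

Then $[h_0,G]=W_\vartheta$, the matrix $W$ with $\tau_j$ replaced by $\vartheta(j/l)\tau_j$. Since $P$ commutes with $h_0+sW$,

$$\operatorname{Tr}PW_\vartheta=s\operatorname{Tr}P[G,W].$$

The difference $W-W_\vartheta$ is supported on $|m|\le l/3+1$, where $h_0\le(-\frac23+o(1))l^2$. The eigenvalues selected by $P$ exceed $(-\frac14-o(1))l^2$. By the eigenvalue equation, each selected eigenvector has a component of norm $O(s)$ in that region. So $\operatorname{Tr}P(W-W_\vartheta)=O(s^2Ml^2)$, and Eq. (11) becomes

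$$\operatorname{Tr}Ph_0=\operatorname{Tr}P[G,W]+o(Ml^2).\tag{12}$$

Multiplying out the commutator gives, uniformly in $y=m/l$,

$$l^{-2}[G,W]_{mm}=-\frac{d}{dy}\frac{\vartheta(y)(1-y^2)^2}{4y}+O(1/l).$$

Its only other elements connect $m+2$ with $m-2$. They are $O(\tau_{m+1}\tau_{m-1}/l^2)=O\big((l+1-|m|)^2\big)$.

Since $s\to0$, the trace $\operatorname{Tr}Ph_0$ is within $o(Ml^2)$ of its largest possible value $f_M(0)$. Put $c=1-\nu$.

- If $\nu>0$, the occupations $P_{mm}$ differ from the indicator of $|m|>cl$ by a total of $o(l)$. The off-diagonal terms are negligible, because $|P_{mm'}|^2\le P_{mm}(1-P_{mm})$ for $m\ne m'$.
- If $\nu=0$, the weights $P_{mm}/M$ concentrate at $|y|=1$. There the off-diagonal elements of the commutator are $o(l^2)$, and $|P_{mm'}|\le\frac12(P_{mm}+P_{m'm'})$.

In both cases, dividing Eq. (12) by $Ml^2$ and averaging over $c\le|y|\le1$ gives

$$c(1+c)=\frac{(1-c)(1+c)^2}{4c}.$$

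This forces $c=1/\sqrt5$, whereas $c\ge\frac12$. ∎

*Proof of (ii).* Otherwise there is a sequence with $l\to\infty$ and maximizers $\gamma\ne0$. We may assume that $M/d\to\nu$ and $\gamma\to\gamma_\infty$.

If $\nu=0$, then $f_M(0)/Ml^2\to2$, while $f_M(\gamma)\le2M\mathcal L\cos\gamma$. Hence $\gamma_\infty=0$.

If $\nu>0$, we use that normalized traces of products of the $L_i/l$ converge to averages over the sphere. The eigenvalue distribution of $h/l^2$ then converges to the distribution of $q(\mathbf n)$, so $f_M/dl^2\to\Phi(q)$. By Lemma 3, either $\gamma_\infty=0$, or $\nu=\frac12$ and $\gamma_\infty=\pi/3$.

Lemma 4 excludes $\gamma_\infty=0$. In the remaining case we apply it to $d-M$ and find $\gamma=\pi/3$ for large $l$. But $f_M(\pi/3)=f_{d-M}(0)<f_M(0)$, because the levels added between $M$ and $d-M$ are all $(-\frac14+o(1))l^2$. This is a contradiction. ∎

### Fourth step: finitely many multipoles

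*Proof of (c).* By the reflection $\xi\to-\xi$, we may take $N_v=2$. The optimal singlet shapes then come from the orbitals $u$ that maximize

$$\sum_{\lambda\in\Lambda,\ \lambda\ \mathrm{even}}A_\lambda\sum_\mu|\langle Q_{\lambda\mu}\rangle|^2.\tag{13}$$

The $Q_{\lambda\mu}$ are the tensor operators of the shell, normalized by $\langle l|Q_{\lambda0}|l\rangle=1$. The weights $A_\lambda/\varepsilon^2$ have positive limits as $l\to\infty$, because the Legendre polynomials satisfy $P_\lambda(0)\neq0$ for even $\lambda$.

For $\mu\ge0$ we have $Q_{\lambda\mu}=(L_+/l)^\mu p_{\lambda\mu}(L_z/l)$. The polynomials $p_{\lambda\mu}$ converge to those of the spherical harmonics, and $p_{\lambda0}\to P_\lambda$. Each inner sum in Eq. (13) is therefore at most $1+o(1)$.

The orbital $|l\rangle$ gives the value $\sum A_\lambda$. So the $\lambda=2$ inner sum of a maximizer tends to 1. In the principal axes of its quadrupole moment, this implies $\langle Q_{21}\rangle=0$ and

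$$\Delta\equiv\langle l-|L_z|\rangle=o(l).$$

Put $k_m=l-|m|$. For large $l$, the number $1-p_{\lambda0}(m/l)$ lies between two fixed positive multiples of $k_m/l$. Hence

$$\langle Q_{\lambda0}\rangle^2\le1-\Delta/(Cl).$$

For $\mu\ge2$, the element of $Q_{\lambda\mu}$ between $m$ and $m+\mu$ is $O(k/l)$, where $k=\max(k_m,k_{m+\mu})\ge1$. The same bound holds for $Q_{\lambda1}$ after a suitable multiple of $Q_{21}$ is subtracted, because $p_{\lambda1}$ is odd in $L_z+\frac12$. The Cauchy–Schwarz inequality now gives

$$|\langle Q_{\lambda\mu}\rangle|^2\le C\Delta(\Delta+1)/l^2\qquad(\mu\ne0).$$

Since $\Delta+1=o(l)$, the expression (13) is less than $\sum A_\lambda$ unless $\Delta=0$. So $u$ lies in the doublet $\pm l$.

For $2l>\max\Lambda$, no $Q_{\lambda\mu}$ connects the two members of this doublet. The optimal shape is therefore axial, and its top level is that doublet. Lemma 2 completes the proof. ∎

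These results locate the gap in the argument of Ref. [1]. A multipole of degree $\lambda$ connects $m$ with $-m$ only if $\lambda\ge2|m|$. A triaxial ellipsoid does split a doublet with large $|m|$, but only at high order in $\gamma$, while the loss of axial deformation energy is quadratic. The optimized cluster need not use its triaxial freedom at all. Exchange then selects the triplet, as in the oxygen molecule.

## IV. Conclusion

For dense hard-wall clusters we have proved, for every $N$, that the spherical LSDA gives the smallest equilibrium radius at the Hund polarization. In the same limit, relaxing the sphere to an ellipsoid gives an increasing $\bar r_s(N,\zeta)$ and MSC for all odd $N$. Both properties fail for asymptotically half of the even $N$. They also fail for infinitely many $N$ with any fixed set of multipoles containing the quadrupole. They hold whenever the even multipoles up to order $2l$ are allowed.

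The constants $\kappa_0$, $l_0$ and $l_1$, and the threshold for $g$, are not explicit. For ellipsoids we have not decided the first spin step at $(l,S_0)=(2,1)$, or at $S_0\ge3$ with $4\le l<l_0$.

At metallic densities, spill-out and the mixing of shells can change the optimal shape. For example, spheroidal calculations find Na$_{22}$ to be prolate [3], while our limit gives an oblate shape. The particular sizes found here are therefore not predictions for sodium. The theorem shows that breaking spherical symmetry does not by itself lead to spin compensation.
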